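\documentclass[3p]{elsarticle}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{dsfont}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{{\mathds{N}}}
\newcommand{\R}{{\mathds{R}}}
\newcommand{\C}{{\mathds{C}}}
\newcommand{\A}{{\mathfrak{A}}}
\newcommand{\B}{{\mathfrak{B}}}
\newcommand{\D}{{\mathfrak{D}}}
\newcommand{\M}{{\mathfrak{M}}}
\newcommand{\Lip}{{\mathsf{L}}}
\newcommand{\StateSpace}{{\mathscr{S}}}
\newcommand{\covpropinquity}[1]{{\mathsf{\Lambda}^{\mathrm{cov}}_{#1}}}
\newcommand{\Kantorovich}[1]{{\mathsf{mk}_{#1}}}
\newcommand{\sa}[1]{{\mathfrak{sa}\left({#1}\right)}}
\newcommand{\dom}[1]{{\operatorname{dom}\left({#1}\right)}}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\qcms}{quantum compact metric space}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rep}{Rep}
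\DeclareMathOperator{\spec}{sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\title{Limits of Matrix Algebras for the Covariant Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which actions of compact groups are limits of finite dimensional dynamical systems for the covariant Gromov-Hausdorff propinquity. Let $G$ be a compact group, and let $T$ be a maximal torus of the commutator subgroup of its identity component. A compact metric space with an isometric action of $G$ is a covariant limit of matrix algebras if, and only if, $T$ has a fixed point in each of its connected components. Thus every closed connected Riemannian manifold of nonzero Euler characteristic has matrix approximations which retain its isometries, while round spheres of odd dimension at least $3$ have none. For a {\qcms}, covariant approximations exist exactly when the underlying C*-algebra embeds $T$-equivariantly in an asymptotic product of matrix algebras.
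\end{abstract}

\maketitle

\section{Introduction}

The $2$-sphere and the tori can be approximated by matrix algebras without losing their symmetries, which is a main reason for the use of such ``fuzzy'' spaces in mathematical physics \cite{Madore92}. The covariant Gromov-Hausdorff propinquity of Latr\'emoli\`ere \cite{Latremoliere18b} gives a precise meaning to this kind of approximation. It is a metric on Lipschitz dynamical systems, that is, on {\qcms s} acted upon by proper monoids, and it compares at once the algebras, their quantum metrics, the monoids and the actions. In \cite{Latremoliere18c}, Latr\'emoli\`ere found conditions under which Cauchy sequences for this metric converge. The sequences of greatest interest consist of finite dimensional systems, and one would like to know what their limits are. Which spaces admit matrix approximations that retain a given group of symmetries?

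Two families of examples have guided the subject. Fuzzy tori converge covariantly to quantum tori \cite{Latremoliere18b}, with finite groups approximating the torus. Coadjoint orbits are limits of matrix algebras through equivariant maps, by the work of Rieffel \cite{Rieffel01,Rieffel15}; see also \cite{Li09}. For other spaces, such as $S^3$ and $S^4$, physicists have proposed models built within larger coadjoint orbits \cite{Dolan03,Medina03}. If one forgets the group, then all compact metric spaces, and all nuclear quasi-diagonal {\qcms s} \cite{Latremoliere15}, have finite dimensional approximations. If one forgets the product, then Fourier truncations provide equivariant approximations by operator systems \cite{Rieffel23}. Latr\'emoli\`ere conjectured in \cite{Latremoliere17c} that the C*-algebras with an ergodic action of a compact Lie group can all be reached from finite dimensional ones, and asked in particular about the matrix bundles over the homogeneous spaces of $\mathrm{SU}(2)$. We know of no earlier criterion for the existence of covariant approximations.

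We answer the question for all compact groups. Let $G$ be such a group, let $S$ be the commutator subgroup of its identity component, and let $T$ be a maximal torus of $S$. We prove in Theorem (\ref{classical-thm}) that \emph{a compact metric space with an isometric action of $G$ is a covariant limit of finite dimensional systems if, and only if, $T$ has a fixed point in each of its connected components}. When the condition holds, the approximations can be chosen to be full matrix algebras with invariant Leibniz seminorms. No smooth or symplectic structure is needed. When the condition fails, no approximation exists, even if arbitrary proper monoids are allowed to act by arbitrary unital positive maps. In particular, the round sphere $S^n$ with its isometry group is approximable exactly when $n=1$ or $n$ is even, and a homogeneous space of a compact connected semisimple Lie group is approximable exactly when its Euler characteristic is not zero. The same criterion holds for matrix bundles. Hence the conjecture above fails if the limit is required to recover the action, and for $\mathrm{SU}(2)$ we obtain the exact list of the ergodic actions which can be reached.

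Behind these results lies Theorem (\ref{main-thm}), which applies to noncommutative spaces: covariant approximations exist if, and only if, the action of $T$ satisfies an equivariant form of the MF property of Blackadar and Kirchberg \cite{Blackadar97}. The metric plays no role in this condition, and neither does the rest of the group. In this generality our approximations have slightly larger quasi-Leibniz constants than their limit, as in \cite{Latremoliere15}.

Several of our tools have antecedents. Approximation properties for actions were studied by Kerr and Nowak \cite{Kerr12} for discrete groups, and by Kishimoto and Robinson \cite{Kishimoto11,Kishimoto12} for flows. The use of ground states to exclude flows without fixed points, and the example of the rotations of a disc, appear in the latter works. Our construction of models along a chain of representations adapts Voiculescu's proof of the homotopy invariance of quasi-diagonality \cite{Voiculescu91}. We pass from a torus to a group by Toeplitz quantization of homogeneous bundles over flag manifolds, for which see \cite{Hawkins99}. The control of the approximating groups rests on theorems of Kazhdan \cite{Kazhdan82} and of Montgomery and Zippin \cite{Montgomery42}, and on an argument which goes back to Turing \cite{Turing38}.

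After a section of background, we study equivariant matrix models, first for Lie groups and then for tori. We next describe the groups which are close to a compact Lie group. The last section contains our results on the covariant propinquity.

\section{Lipschitz Dynamical Systems and the Covariant Propinquity}

We recall the definitions which we need from \cite{Latremoliere18b,Latremoliere18c}.

\begin{notation}
For a unital C*-algebra $\A$, we write $\sa{\A}$ for its self-adjoint part and $\StateSpace(\A)$ for its state space. The Jordan and Lie products of $a,b\in\sa{\A}$ are $\frac{ab+ba}{2}$ and $\frac{ab-ba}{2i}$. We set $\osc(a)=\inf_{t\in\R}\norm{a-t1}$, which is half the diameter of the spectrum $\spec(a)$. Seminorms take the value $\infty$ off their domains.
\end{notation}

\begin{definition}
A function $F:[0,\infty)^4\to[0,\infty)$ is \emph{permissible} if it is nondecreasing in each variable and $F(x,y,l,l')\geq xl'+yl$. An \emph{$F$-\qcms} is a unital C*-algebra $\A$ with a lower semi-continuous seminorm $\Lip$, its \emph{L-seminorm}, defined on a dense Jordan-Lie subalgebra of $\sa{\A}$, such that:
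\begin{enumerate}
\item $\Lip$ vanishes exactly on $\R 1$,
\item $\Kantorovich{\Lip}(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:\Lip(a)\leq 1\}$ metrizes the weak* topology of $\StateSpace(\A)$,
\item $\Lip$ is \emph{$F$-quasi-Leibniz}: its values at the Jordan and Lie products of $a,b\in\dom{\Lip}$ are at most $F(\norm{a},\norm{b},\Lip(a),\Lip(b))$.
\end{enumerate}
For $C\geq1$ and $D\geq 0$, we write $(C,D)$ for the function $F(x,y,l,l')=C(xl'+yl)+Dll'$. The \emph{Leibniz} case is $(1,0)$.
\end{definition}

By Rieffel's criterion \cite{Rieffel98a}, Condition (2) means that the unit ball of $\Lip$ is totally bounded modulo scalars. Thus $\A$ is separable, and there is a constant $r\geq 1$, which we always denote by this letter, such that $\osc\leq r\Lip$.

\begin{definition}
A \emph{proper monoid} is a monoid $G$ with a left invariant metric $\delta$ for which the product is continuous and the closed balls are compact. The closed ball of radius $R$ about the identity $e$ is denoted by $G[R]$. A \emph{Lipschitz dynamical $F$-system} $(\A,\Lip,G,\delta,\alpha)$ consists of an $F$-{\qcms}, a proper monoid, and a strongly continuous action $\alpha$ by unital positive maps whose Lipschitz constants for $\Lip$ are locally bounded on $G$. It is a \emph{Lipschitz C*-dynamical} system when $G$ is a group acting by *-automorphisms, and it is \emph{finite dimensional} when $\A$ is.
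\end{definition}

\begin{definition}\label{tunnel-def}
Let $(\A_j,\Lip_j,G_j,\delta_j,\alpha_j)$, $j\in\{1,2\}$, be Lipschitz dynamical $F$-systems and let $\varepsilon>0$. An \emph{$\varepsilon$-covariant $F$-tunnel} $\tau=(\D,\Lip_\D,\pi_1,\pi_2,\varsigma_1,\varsigma_2)$ consists of:
\begin{itemize}
\item an $F$-{\qcms} $(\D,\Lip_\D)$ and *-epimorphisms $\pi_j:\D\to\A_j$ for which the quotient of $\Lip_\D$ is $\Lip_j$,
\item maps $\varsigma_j:G_j\to G_k$, for $\{j,k\}=\{1,2\}$, which preserve the identity and satisfy, for all $g,g'\in G_j[1/\varepsilon]$ and $h\in G_k[1/\varepsilon]$:
\begin{equation}\label{almost-eq}
\left|\delta_k(\varsigma_j(g)\varsigma_j(g'),h)-\delta_j(gg',\varsigma_k(h))\right|\leq\varepsilon\text{.}
\end{equation}
\end{itemize}
Its \emph{extent} $\chi(\tau)$ is the larger of the two Hausdorff distances, for $\Kantorovich{\Lip_\D}$, between $\StateSpace(\D)$ and $\StateSpace(\A_j)\circ\pi_j$. Its \emph{reach} is:
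\begin{equation*}
\max_{\{j,k\}=\{1,2\}}\ \sup_{\mu\in\StateSpace(\A_j)}\ \inf_{\nu\in\StateSpace(\A_k)}\ \sup_{g\in G_j[1/\varepsilon]}\Kantorovich{\Lip_\D}\left(\mu\circ\alpha_j^g\circ\pi_j,\nu\circ\alpha_k^{\varsigma_j(g)}\circ\pi_k\right)\text{.}
\end{equation*}
The \emph{covariant propinquity} $\covpropinquity{F}$ between the two systems is the infimum, truncated at $\frac{\sqrt2}{2}$, of the $\varepsilon$ for which some $\varepsilon$-covariant $F$-tunnel has extent and reach at most $\varepsilon$.
\end{definition}

We use two elementary consequences of this definition. By the definition of the extent, for all $d\in\dom{\Lip_\D}$:
\begin{equation}\label{norm-eq}
\norm{\pi_j(d)}\leq\norm{d}\leq\norm{\pi_j(d)}+\chi(\tau)\Lip_\D(d)\text{.}
\end{equation}
Moreover \cite{Latremoliere18b}, if $g,g'\in G_j\left[\frac12\left(\frac1\varepsilon-\varepsilon\right)\right]$, then $\varsigma_j(g)\in G_k[1/\varepsilon]$ and:
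\begin{equation}\label{almost2-eq}
\begin{gathered}
\delta_j(\varsigma_k\circ\varsigma_j(g),g)\leq\varepsilon\text{,}\qquad \delta_k(\varsigma_j(g)\varsigma_j(g'),\varsigma_j(gg'))\leq2\varepsilon\text{,}\\
\delta_k(\varsigma_j(g),\varsigma_j(g'))\leq\delta_j(g,g')+2\varepsilon\text{.}
\end{gathered}
\end{equation}

\begin{convention}\label{group-conv}
All compact groups are metrizable. For a compact group $G$, we denote by $G_0$ its identity component, by $S$ the commutator subgroup of $G_0$, and by $T$ a maximal connected abelian subgroup of $S$. When $G$ is a Lie group, $S$ is semisimple and $T$ is a maximal torus of $S$. In general, $S$ is closed, $T$ is closed and unique up to conjugacy in $S$, and a continuous morphism of $G$ onto a compact Lie group maps $S$ and $T$ onto the corresponding subgroups of the image \cite[Chapter 9]{Hofmann}.
\end{convention}

\section{Matricial Actions of Compact Groups}

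In this section and the next, $\A$ is a separable unital C*-algebra and all actions on $\A$ are strongly continuous actions by *-automorphisms. Let $\alpha$ be such an action of a compact group $K$.

\begin{definition}\label{model-def}
A \emph{window} is a finite dimensional, self-adjoint, invariant subspace $E\subseteq\A$ which contains the unit. We write $E^2$ for the span of the products of two elements of $E$. An \emph{$(E,\varepsilon)$-model} is a finite dimensional unitary representation $(V,u)$ of $K$, together with a unital, *-preserving linear map $\varphi:E^2\to\End(V)$, equivariant for $\Ad u$, such that:
\begin{equation*}
\forall a\in E^2\quad\big|\norm{\varphi(a)}-\norm{a}\big|\leq\varepsilon\norm{a}
\qquad\text{and}\qquad
\forall a,b\in E\quad\norm{\varphi(ab)-\varphi(a)\varphi(b)}\leq\varepsilon\norm{a}\norm{b}\text{.}
\end{equation*}
\end{definition}

By the Peter-Weyl theorem, there is an increasing sequence of windows with dense union. We also note that if $\varepsilon<\frac12$, then for all $c\in\sa{E}$:
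\begin{equation}\label{spectrum-eq}
\left|\max\spec\varphi(c)-\max\spec c\right|\leq2\varepsilon\osc(c)\text{.}
\end{equation}
Indeed, after a translation, $\min\spec c=0$ and $\norm{c}=2\osc(c)$, so $\max\spec\varphi(c)\leq(1+\varepsilon)\norm{c}$. The same argument for $-c$ gives $\min\spec\varphi(c)\geq-\varepsilon\norm{c}$. As $\norm{\varphi(c)}\geq(1-\varepsilon)\norm{c}$, it follows that $\max\spec\varphi(c)\geq(1-\varepsilon)\norm{c}$.

\begin{definition}
An \emph{asymptotic model} is a sequence $(\B_n,\beta_n)_{n\in\N}$ of finite dimensional C*-algebras with continuous actions of $K$, together with a unital *-morphism $\Phi:\A\to\prod_n\B_n/\bigoplus_n\B_n$ which is equivariant for the termwise action. The action $\alpha$ is \emph{matricial} if it has an injective asymptotic model.
\end{definition}

\begin{lemma}\label{local-lemma}
The following assertions are equivalent:
\begin{enumerate}
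\item $\alpha$ is matricial,
\item the asymptotic models separate the points of $\A$,
\item there is an $(E,\varepsilon)$-model for every window $E$ and every $\varepsilon>0$,
\item Assertion (3) holds for the terms of some increasing sequence of windows with dense union.
\end{enumerate}
If $\A$ is commutative, the models in (3) can be chosen to be restrictions of equivariant unital completely positive maps defined on $\A$.
\end{lemma}

\begin{proof}
Assume (2), and fix $E$ and $\varepsilon\in(0,1)$. Call \emph{good} any equivariant, unital, *-preserving linear map from $E^2$ to a finite dimensional C*-algebra with an action of $K$, if it has norm at most $1+\varepsilon$ and satisfies the second inequality of Definition (\ref{model-def}).

Let $\Phi$ be an asymptotic model, and let $(\psi_n)_{n\in\N}$ be a unital, *-preserving linear lift of its restriction to $E^2$. For $a\in E^2$ and $k\in K$, the sequence $\beta_n^{k^{-1}}\psi_n(\alpha^k(a))-\psi_n(a)$ tends to $0$, and it is bounded uniformly in $k$. By dominated convergence, the averages $\int_K\beta_n^{k^{-1}}\psi_n\alpha^k\,dk$ form another lift. So we may assume that each $\psi_n$ is equivariant, and then $\psi_n$ is good for large $n$, since $E^2$ is finite dimensional.

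Injective *-morphisms are isometric, so (2) implies that $\norm{a}\leq\sup\{\norm{\psi(a)}:\psi\text{ good}\}$ on $E^2$. By compactness of the unit sphere of $E^2$, some finite direct sum $\psi$ of good maps satisfies $\norm{\psi(a)}\geq(1-\varepsilon)\norm{a}$. Its codomain embeds equivariantly in $\End(V)$, where $V$ is its GNS space for a faithful invariant trace. This proves (3). If $\A$ is commutative, we start from a unital completely positive lift of $\Phi$, given by the Choi-Effros theorem \cite{Choi76}; each step preserves this property.

Assume (4), and let $\varphi_n$ be an $\left(E_n,\frac1{n+1}\right)$-model, where $(E_n)_{n\in\N}$ is the given sequence. The class of $(\varphi_n(a))_n$ defines an equivariant isometry on $\bigcup_nE_n^2$, which is multiplicative on $\bigcup_nE_n$. It extends to an injective asymptotic model. The remaining implications are trivial.
\end{proof}

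\begin{remark}\label{permanence-rmk}
A matricial action remains so when it is restricted to an invariant unital subalgebra, or composed with a continuous morphism into $K$. If a closed normal subgroup $N$ acts trivially, then the action of $K/N$ is matricial as well, since a model takes its values in $\End(V)^N$, which we may embed in a matrix algebra as above.
\end{remark}

For a Lie group, it is enough to find models for a maximal torus.

\begin{theorem}\label{torus-thm}
Let $H$ be a compact Lie group and let $T_H$ be a maximal torus of $H_0$. An action of $H$ on $\A$ is matricial if, and only if, its restriction to $T_H$ is matricial.
\end{theorem}

\begin{proof}
Assume that the restriction is matricial. Let $E$ be a window for $H$, and let $\varphi:E^2\to\End(V)$ be an $(E,\varepsilon)$-model for $T_H$, with representation $u$. The group $H$ acts by left translations on:
\begin{equation*}
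\B=\left\{f\in C(H,\End(V)):\forall h\in H\ \ \forall t\in T_H\quad f(ht)=u_t^\ast f(h)u_t\right\}\text{.}
\end{equation*}
The map $\theta:E^2\to\B$ given by $\theta(a)(h)=\varphi(\alpha^{h^{-1}}(a))$ is $H$-equivariant and satisfies both inequalities of Definition (\ref{model-def}). Its image is a window of $\B$. Composing $\theta$ with models for this window, we see that it suffices to prove that the action on $\B$ is matricial.

Choose positive roots for $(H_0,T_H)$, let $\varrho$ be their half sum, and let $\zeta$ be the character of $T_H$ with weight $2\varrho$. The algebra $\B$ acts by pointwise multiplication, covariantly, on:
\begin{equation*}
\mathscr{K}_n=\left\{\xi\in L^2(H,V):\forall t\in T_H\quad\xi(\,\cdot\,t)=\zeta(t)^nu_t^\ast\xi(\cdot)\right\}\text{.}
\end{equation*}
In a basis of weight vectors of $V$, the components of $\xi\in\mathscr{K}_n$ are weight vectors for the right regular representation of $H_0$. Their weights are $\lambda=2n\varrho-\nu$, where $\nu$ runs over the weights of $u$. There is $c>0$ such that, for $n$ large, $\langle\gamma,\lambda\rangle\geq cn$ for all these $\lambda$ and all positive roots $\gamma$. Let $P_n$ be the projection onto the space of those $\xi\in\mathscr{K}_n$ whose components are highest weight vectors. By the Peter-Weyl theorem, $P_n$ has finite nonzero rank for $n$ large. It commutes with left translations.

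Let $\partial_\gamma$ be the action, in the right regular representation, of a normalized root vector for $\gamma>0$. If $\eta$ is a vector of weight $\lambda$ in an irreducible representation with highest weight $\mu$, then the usual expression of the Casimir operator gives:
\begin{equation*}
2\sum_{\gamma>0}\norm{\partial_\gamma\eta}^2=\langle\mu-\lambda,\mu+\lambda+2\varrho\rangle\norm{\eta}^2\text{.}
\end{equation*}
If $\mu\neq\lambda$, then $\mu-\lambda$ is a nonzero sum of positive roots and $\mu+2\varrho$ is dominant, so the coefficient on the right is at least $cn$. Hence, for all smooth $\xi\in\mathscr{K}_n$:
\begin{equation*}
\norm{(1-P_n)\xi}^2\leq\frac{2}{cn}\sum_{\gamma>0}\norm{\partial_\gamma\xi}^2\text{.}
\end{equation*}
If $f\in\B$ is smooth and $\xi=P_n\xi$, then $\partial_\gamma(f\xi)=(\partial_\gamma f)\xi$. Therefore $\norm{(1-P_n)fP_n}$ tends to $0$, and by density this holds for all $f\in\B$. The compressions $f\mapsto P_nfP_n$ thus define an asymptotic model of $\B$. Its kernel is a proper invariant ideal. The ideals of $\B$ correspond to the open subsets of $H/T_H$, on which $H$ acts transitively, so this kernel is zero.
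\end{proof}

\section{Matricial Actions of Tori and Fixed Points}

In this section, $T$ is any compact connected abelian group and $\alpha$ is an action of $T$ on $\A$. We write the dual group $\widehat{T}$ additively.

\begin{notation}
$\Rep_m(\A)$ is the compact space of unital *-morphisms from $\A$ to the algebra $\M_m$ of $m\times m$ matrices, with the topology of pointwise convergence. We call $\sigma\in\Rep_m(\A)$ \emph{covariant} if $\sigma\circ\alpha^t=\Ad u_t\circ\sigma$ for some unitary representation $u$ of $T$ on $\C^m$.
\end{notation}

Every representation $\sigma$ induces a covariant representation on $\ell^2(\widehat T)\otimes\C^m$. Our idea is to let $\sigma$ vary slowly with the frequency, until it reaches a covariant representation. Beyond this point the frequencies no longer interact, and we can truncate at no cost.

\begin{theorem}\label{chain-thm}
Assume that for each nonzero $a\in\A$, there are $m$ and $\sigma\in\Rep_m(\A)$ such that $\sigma(a)\neq0$ and the connected component of $\sigma$ contains a covariant representation. Then $\alpha$ is matricial.
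\end{theorem}

\begin{proof}
Let $\sigma$ lie in the component of a covariant representation $\sigma_0$, implemented by $u$. By Lemma (\ref{local-lemma}), it suffices to build an asymptotic model whose kernel is contained in $\ker\sigma$.

For $\theta\in\Rep_m(\A)$ and $a\in\A$, let $\pi_\theta(a)$ be the operator of multiplication on $L^2(T)\otimes\C^m$ by the function $t\mapsto u_t\theta(\alpha^{t^{-1}}(a))u_t^\ast$. Each representation $\pi_\theta$ is covariant for $\lambda\otimes u$, where $\lambda$ is the regular representation, and $\pi_{\sigma_0}=1\otimes\sigma_0$.

Fix a window $E$ and $\varepsilon>0$. The restriction of $\pi_\theta$ to $E$ depends continuously on $\theta$ in norm. By connectedness, there is a chain $\sigma_0,\sigma_1,\ldots,\sigma_k=\sigma$, with $k\geq1$, such that the representations $\pi_j=\pi_{\sigma_j}$ satisfy $\norm{\pi_j(a)-\pi_{j+1}(a)}\leq\varepsilon\norm{a}$ for $a\in E$.

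Identify $L^2(T)$ with $\ell^2(\widehat T)$. There is a finite set $\Sigma\subseteq\widehat T$ such that for all $a\in E$ and all $j$, the operator $\pi_j(a)$ is a sum of the shifts by the elements of $\Sigma$, with coefficients in $\M_m$ of norm at most $\norm{a}$. Let $\ell$ be the word length on the subgroup generated by $\Sigma$, and set $\ell=\infty$ off this subgroup. Choose continuous functions $g_0,\ldots,g_k:[0,\infty]\to[0,1]$ such that $\sum_jg_j^2=1$, $g_k(0)=1$, $g_ig_j=0$ when $|i-j|>1$, and $g_1,\ldots,g_k$ vanish near $\infty$. For $R>0$, let $h_j$ be the diagonal operator $g_j(\ell/R)\otimes 1$, which commutes with $\lambda\otimes u$. As the $g_j$ are uniformly continuous, we can choose $R$ so large that $\norm{[\pi_j(a),h_ih_j]}\leq\varepsilon\norm{a}$ for all $i,j$ and $a\in E$.

Let $W$ be the isometry $\xi\mapsto(h_j\xi)_{0\leq j\leq k}$, let $\pi=\bigoplus_j\pi_j$, and define an equivariant unital completely positive map by:
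\begin{equation*}
\varphi(a)=W^\ast\pi(a)W=\sum_{j=0}^kh_j\pi_j(a)h_j\text{.}
\end{equation*}
For $a\in E$, the operator matrix $[\pi(a),WW^\ast]$ is tridiagonal, with entries:
\begin{equation*}
(\pi_i(a)-\pi_j(a))h_ih_j+[\pi_j(a),h_ih_j]\text{.}
\end{equation*}
Its norm is thus at most $6\varepsilon\norm{a}$. Consequently $\norm{\varphi(ab)-\varphi(a)\varphi(b)}\leq36\varepsilon^2\norm{a}\norm{b}$ for all $a,b\in E$.

Let $\Lambda\subseteq\widehat T$ be the union of the supports of $h_1,\ldots,h_k$, which is finite. For all $a\in\A$, the terms of $\varphi(a)$ with $j\geq1$ are supported on $\ell^2(\Lambda)\otimes\C^m$, and the remaining term is $g_0(\ell/R)^2\otimes\sigma_0(a)$. So $\ell^2(\Lambda)\otimes\C^m$ reduces $\varphi$, and we restrict $\varphi$ to this finite dimensional invariant subspace.

Letting $E$ increase and $\varepsilon$ tend to $0$, we obtain an asymptotic model $\Phi$. Since $g_k(0)=1$, the compression of $\varphi(a)$ to the frequency $0$ is always $\int_Tu_t\sigma(\alpha^{t^{-1}}(a))u_t^\ast\,dt$. If $\sigma(a)\neq0$, then this integral is not zero for $a^\ast a$, and therefore $\Phi(a)\neq0$.
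\end{proof}

The obstruction comes from the existence of a highest weight in each finite dimensional representation.

\begin{lemma}\label{obstruction-lemma}
Let $C(X)$ be an invariant commutative unital C*-subalgebra of $\A$. If $\alpha$ is matricial, then $T$ has a fixed point in each connected component of $X$.
\end{lemma}

\begin{proof}
The fixed point set is closed, and a component is the intersection of its clopen neighborhoods. So it suffices to show that each nonempty clopen set $U$ contains a fixed point. Assume otherwise, and let $p$ be the indicator function of $U$, which is invariant since $T$ is connected. As $\widehat T$ is torsion free, it has a translation invariant total order.

The weight vectors span a dense subspace of $C(X)$. Hence at each point of $U$, some weight vector of nonzero weight does not vanish; taking its adjoint if needed, its weight is positive. By compactness, we obtain weight vectors $f_1,\ldots,f_k\in pC(X)$ with positive weights and no common zero in $U$. Dividing them by the invariant function $\left(\sum_i|f_i|^2\right)^{1/2}$ on $U$, we get $\sum_if_i^\ast f_i=p$.

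Let $\varphi$ be an $(E,\varepsilon)$-model for the window $E$ spanned by $1$, $p$, and the $f_i$ and $f_i^\ast$. Below, $O(\varepsilon)$ is uniform in $\varphi$. For small $\varepsilon$, the invariant operator $\varphi(p)$ is within $O(\varepsilon)$ of a nonzero invariant projection $P$. Let $\xi$ be a unit vector of largest weight in the range of $P$. Then $P\varphi(f_i)\xi=0$, since this vector has a larger weight. Moreover $\norm{(1-P)\varphi(f_i)}=O(\varepsilon)$, since $pf_i=f_i$. Thus $\norm{\varphi(f_i)\xi}=O(\varepsilon)$, whereas:
\begin{equation*}
\sum_i\norm{\varphi(f_i)\xi}^2=\langle\varphi(p)\xi,\xi\rangle+O(\varepsilon)=1+O(\varepsilon)\text{.}
\end{equation*}
This is a contradiction when $\varepsilon$ is small.
\end{proof}

\begin{corollary}\label{bundle-cor}
Let $\A$ be the algebra of continuous sections of a locally trivial bundle with fiber $\M_m$ over a compact space $X$. An action of $T$ on $\A$ is matricial if, and only if, the induced action on $X$ has a fixed point in each connected component.
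\end{corollary}

\begin{proof}
Necessity follows from Lemma (\ref{obstruction-lemma}), applied to the center. Conversely, $\Rep_m(\A)$ is a principal $\mathrm{PU}(m)$-bundle over $X$, so its components are the preimages of those of $X$. Over a fixed point, $T$ acts on the fiber through a torus of $\mathrm{PU}(m)$. The preimage of this torus in $\mathrm{U}(m)$ is a torus, in which the scalars are a direct factor. So the action on the fiber is implemented by a unitary representation, and Theorem (\ref{chain-thm}) applies.
\end{proof}

\section{Groups close to a Compact Lie Group}

The acting group may vary along a convergent sequence of dynamical systems. We now see that, among the subgroups of a compact Lie group, $S$ is exactly the part which an approximation must retain.

\begin{lemma}\label{subgroup-lemma}
Let $G$ be a compact Lie group.
\begin{enumerate}
\item $G$ is a limit, for the Hausdorff distance, of closed subgroups with identity component $S$.
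\item If closed subgroups $K_n$ converge to $G$ for the Hausdorff distance, then $S\subseteq K_n$ for $n$ large.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $G/S$ is an extension of a finite group $\Gamma$ by a torus $Z$. Write $Z[k]$ for the $k$-torsion subgroup of $Z$. The class of the extension in $H^2(\Gamma,Z)$ is annihilated by $|\Gamma|$ and $Z$ is divisible, so this class comes from $H^2(\Gamma,Z[|\Gamma|])$. Hence a finite subgroup $\Gamma'$ meets every component of $G/S$. The preimages in $G$ of the finite groups $\Gamma'Z[k]$ converge to $G$.

(2) In a given finite dimensional unitary representation of $G$, the groups $K_n$ and $G$ have the same fixed vectors for $n$ large. Indeed, a unit vector fixed by $K_n$ is then moved by less than $\frac12$ by all of $G$, so it is not orthogonal to the fixed vectors of $G$. We apply this remark to $\End(\mathfrak g)$, where $\mathfrak g$ is the Lie algebra of $G$, and to the orthogonal projection onto the Lie algebra $\mathfrak k_n$ of $K_n$. It follows that $\mathfrak k_n$ is an ideal of $\mathfrak g$ for $n$ large.

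Suppose that, along a subsequence, $\mathfrak k_n$ does not contain some nonabelian simple ideal $\mathfrak s_1$. Then $\mathfrak k_n$ commutes with $\mathfrak s_1$. So the images of $K_n\cap G_0$ under the adjoint representation on $\mathfrak s_1$ are finite, and they converge to the image $G_1$ of $G_0$. By Jordan's theorem, there is an integer $J\geq1$ such that the $J$-th powers commute with each other in all these finite groups, and hence in $G_1$. Every element of the compact connected Lie group $G_1$ is a $J$-th power, so $G_1$ is abelian, which is absurd.
\end{proof}

\begin{lemma}\label{stability-lemma}
Let $G\subseteq\mathrm{U}(m)$ be a closed subgroup, and let $\varepsilon_n\to0$. Let $K_n$ be compact groups, and let $\varsigma_n:K_n\to G$ be maps with $\varepsilon_n$-dense images such that $\norm{\varsigma_n(hh')-\varsigma_n(h)\varsigma_n(h')}\leq\varepsilon_n$ for all $h,h'$. Assume that each $h\in K_n$ has a neighborhood on which $\varsigma_n$ stays within $\varepsilon_n$ of $\varsigma_n(h)$. Then for $n$ large, there are continuous morphisms $p_n:K_n\to G$ such that $S\subseteq p_n(K_n)$ and $\sup_{K_n}\norm{p_n-\varsigma_n}\to0$.
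\end{lemma}

\begin{proof}
A partition of unity, followed by the polar decomposition, yields a continuous map from $K_n$ to $\mathrm{U}(m)$ within $2\varepsilon_n$ of $\varsigma_n$. By Kazhdan's theorem \cite{Kazhdan82}, a continuous map from a compact group to $\mathrm{U}(m)$ with a small multiplicative defect is uniformly close to a continuous representation, at a distance which tends to $0$ with the defect, independently of the group. We thus obtain representations $p_n'$ with $\sup\norm{p_n'-\varsigma_n}\to0$, whose images converge to $G$.

By the theorem of Montgomery and Zippin \cite{Montgomery42}, \cite[Corollary II.5.6]{Bredon72}, any compact subgroup of $\mathrm{U}(m)$ which lies in a small enough neighborhood of $G$ is conjugated into $G$ by a unitary as close to $1$ as we wish. Conjugating $p_n'$ in this way gives $p_n$. We conclude with Lemma (\ref{subgroup-lemma}).
\end{proof}

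\section{Limits of Finite Dimensional Systems for the Covariant Propinquity}

Throughout this section, $\mathds{A}=(\A,\Lip,G,\delta,\alpha)$ is a Lipschitz C*-dynamical system with $G$ compact, and $S$ and $T$ are as in Convention (\ref{group-conv}). The Lipschitz constants of the $\alpha^g$ are uniformly bounded, by compactness.

\begin{definition}
The system $\mathds{A}$ is \emph{approximable} if, for some permissible function $F$, it is a limit for $\covpropinquity{F}$ of finite dimensional Lipschitz dynamical $F$-systems. A \emph{matrix system} for $G$ is a Lipschitz C*-dynamical system $(\End(V),\Lip_V,H,\delta,\Ad u)$, where $H$ is a closed subgroup of $G$ containing $S$, and $(V,u)$ is a finite dimensional unitary representation of $H$.
\end{definition}

We begin with the necessary condition. The first step of its proof is the method of target sets from \cite{Latremoliere13b}.

\begin{theorem}\label{necessary-thm}
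If $\mathds{A}$ is approximable, then the restriction of $\alpha$ to $T$ is matricial.
\end{theorem}

\begin{proof}
Let $(\B_n,\Lip_n,H_n,\delta_n,\beta_n)$ be finite dimensional systems converging to $\mathds{A}$. Choose $\varepsilon_n\to0$ and $\varepsilon_n$-covariant $F$-tunnels $(\D_n,\Lip^n,\pi_n,\rho_n,\varkappa_n,\varsigma_n)$ from $\mathds{A}$ to these systems, with extent and reach at most $\varepsilon_n$. Thus $\varsigma_n$ maps $H_n$ to $G$. We freely discard finitely many terms.

\emph{Step 1: an embedding.} A \emph{lift} of $a\in\dom{\Lip}$ is a sequence of $d_n\in\sa{\D_n}$ with $\pi_n(d_n)=a$ and $\sup_n\Lip^n(d_n)<\infty$. Lifts exist. By Inequality (\ref{norm-eq}), they are bounded and $\norm{\rho_n(d_n)}\to\norm{a}$. Linear combinations of lifts are lifts, and so are their Jordan and Lie products, by the quasi-Leibniz inequality. Hence the class $\Phi(a)$ of $(\rho_n(d_n))_n$ in $\prod_n\B_n/\bigoplus_n\B_n$ depends only on $a$, and $\Phi$ is a unital isometric Jordan-Lie morphism. It extends to an injective unital *-morphism on $\A$.

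\emph{Step 2: compact groups.} Let $R$ be the diameter of $G$ and let $K_n=H_n[1/\varepsilon_n]$. Inequality (\ref{almost-eq}), applied to $h\in K_n$ and two identity elements, gives $\delta_n(h,e)\leq R+\varepsilon_n$. By left invariance, $\delta_n(hh',e)\leq2R+2\varepsilon_n\leq1/\varepsilon_n$ for $h,h'\in K_n$. So $K_n$ is a compact submonoid. Its left translations are isometries of a compact metric space into itself, hence are onto. Therefore $K_n$ is a compact group. Inequalities (\ref{almost2-eq}) apply on all of $K_n$ and all of $G$.

\emph{Step 3: equivariance.} Let $(d_n)_n$ be a lift of $a\in\dom{\Lip}$. Let $h_n\in K_n$ and $g\in G$ be such that $a_n=\alpha^{\varsigma_n(h_n)}(a)$ converges to $\alpha^g(a)$. We claim that $(\beta_n^{h_n}(\rho_n(d_n)))_n$ represents $\Phi(\alpha^g(a))$.

Choose $d_n'$ with $\pi_n(d_n')=a_n$, so that $\Lip^n(d_n)$ and $\Lip^n(d_n')$ are bounded by some $l$. Given $\nu\in\StateSpace(\B_n)$, the bound on the reach provides $\mu\in\StateSpace(\A)$ such that:
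\begin{equation*}
\forall h\in K_n\quad\Kantorovich{\Lip^n}\left(\nu\circ\beta_n^h\circ\rho_n,\mu\circ\alpha^{\varsigma_n(h)}\circ\pi_n\right)\leq2\varepsilon_n\text{.}
\end{equation*}
We evaluate at $d_n$ with $h=h_n$, and at $d_n'$ with $h=e$. Both $\nu(\beta_n^{h_n}(\rho_n(d_n)))$ and $\nu(\rho_n(d_n'))$ are then within $2l\varepsilon_n$ of $\mu(a_n)$. Hence $\norm{\beta_n^{h_n}(\rho_n(d_n))-\rho_n(d_n')}\leq4l\varepsilon_n$. Finally, $(\rho_n(d_n'))_n$ represents $\Phi(\alpha^g(a))$, by Inequality (\ref{norm-eq}) applied to the difference of $d_n'$ and a lift of $\alpha^g(a)$.

\emph{Step 4: exact actions.} Let $N$ be a closed normal subgroup such that $\overline G=G/N$ is a Lie group. Let $q$ be the quotient map and let $\overline S=q(S)$. By Inequalities (\ref{almost2-eq}) and the uniform continuity of $q$, Lemma (\ref{stability-lemma}) applies to the maps $q\circ\varsigma_n$. It gives morphisms $p_n:K_n\to\overline G$ whose images contain $\overline S$.

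The image $\Gamma_n$ of $(p_n,\beta_n)$ is a compact subgroup of $\overline G\times\mathrm{GL}(\B_n)$, hence a Lie group. Every ideal of its Lie algebra has a complementary ideal, so the projection of this Lie algebra onto that of $p_n(K_n)$ splits. Let $p:\widetilde S\to\overline S$ be the universal cover, which is compact. The splitting integrates to a morphism $s\mapsto(p(s),\widetilde\beta_n^s)$ from $\widetilde S$ to $\Gamma_n$. Each $\widetilde\beta_n^s$ is a unital order automorphism of $\B_n$, hence a Jordan automorphism \cite{Kadison52}. As $\widetilde S$ is connected, it preserves each simple summand and is not an anti-automorphism on any noncommutative one. So it is a *-automorphism.

Fix $s\in\widetilde S$, and choose $h_n\in K_n$ with $p_n(h_n)=p(s)$ and $\beta_n^{h_n}=\widetilde\beta_n^s$. Then $q(\varsigma_n(h_n))\to p(s)$, so Step 3 applies to all $a\in\dom{\Lip}\cap\A^N$ and any $g\in q^{-1}(p(s))$. Such $a$ are dense in $\sa{\A^N}$, by averaging over $N$ and lower semi-continuity. Thus the restriction of $\Phi$ to $\A^N$ is an injective asymptotic model for $\widetilde S$. By Remark (\ref{permanence-rmk}), the actions of $\overline S$, and then of $T$, on $\A^N$ are matricial.

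Every window for $G$ lies in some such $\A^N$. We conclude by Assertion (4) of Lemma (\ref{local-lemma}).
\end{proof}

We turn to the converse. We first produce models for almost all of $G$, and then tunnels from models.

\begin{lemma}\label{dense-lemma}
Assume that the restriction of $\alpha$ to $T$ is matricial. For every window $E$ for $G$ and every $\varepsilon>0$, there is an $\varepsilon$-dense closed subgroup $H\supseteq S$ of $G$ with an $H$-equivariant $(E,\varepsilon)$-model. If $\A$ is commutative, this model can be chosen to extend to an equivariant unital completely positive map on $\A$.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of the action on $E$, so that $G/N$ is a Lie group, and let $q$ be the quotient map. By Lemma (\ref{subgroup-lemma}), and since $q$ is open, there is a closed subgroup $\overline H\subseteq G/N$ with identity component $q(S)$ such that $H=q^{-1}(\overline H)$ is $\varepsilon$-dense. The action of $q(T)$ on $\A^N$ is matricial by Remark (\ref{permanence-rmk}), and $q(T)$ is a maximal torus of $\overline H_0$. By Theorem (\ref{torus-thm}), the action of $\overline H$ on $\A^N$ is matricial, and Lemma (\ref{local-lemma}) provides the model. In the commutative case, we compose it with the averaging map from $\A$ onto $\A^N$.
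\end{proof}

\begin{lemma}\label{tunnel-lemma}
Let $\mathds{A}$ be an $F$-system and let $\varepsilon_n\to0$. For each $n$, let $H_n\supseteq S$ be an $\varepsilon_n$-dense closed subgroup of $G$, let $E_n$ be a window for $G$, and let $\varphi_n$ be an $H_n$-equivariant $(E_n,\varepsilon_n)$-model with values in a matrix algebra $\B_n$, on which $H_n$ acts by $\beta_n$. Let $\Lip^n$ be a lower semi-continuous $F$-quasi-Leibniz seminorm with domain $\dom{\Lip}\oplus\sa{\B_n}$, which vanishes at the unit. Assume that:
\begin{enumerate}
\item the quotients of $\Lip^n$ are $\Lip$ and an $F$-quasi-Leibniz L-seminorm $\Lip_n$ on $\B_n$,
\item if $\Lip^n(a,b)\leq1$, then $\norm{a-c}\leq\varepsilon_n$ and $\norm{b-\varphi_n(c)}\leq\varepsilon_n$ for some $c\in\sa{E_n}$.
\end{enumerate}
Then the matrix systems $(\B_n,\Lip_n,H_n,\delta,\beta_n)$ converge to $\mathds{A}$ for $\covpropinquity{F}$.
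\end{lemma}

\begin{proof}
By (1) and (2), and since $\B_n$ is finite dimensional, the unit ball of $\Lip^n$ is totally bounded modulo scalars. So $\Lip^n$ is an L-seminorm on $\A\oplus\B_n$. The Lipschitz constants of $\beta_n$ are bounded, again by finite dimensionality.

Assume $\varepsilon_n<\frac12$, and let $\mathcal{P}=\{c\in\sa{E_n}:\osc(c)\leq r+1\}$, a symmetric, convex, invariant set. Call two states $\mu\in\StateSpace(\A)$ and $\nu\in\StateSpace(\B_n)$ \emph{matched} if $|\mu(c)-\nu(\varphi_n(c))|\leq2(r+1)\varepsilon_n$ for all $c\in\mathcal{P}$. By the minimax theorem and Inequality (\ref{spectrum-eq}), for every $\mu$:
\begin{equation*}
\min_\nu\sup_{c\in\mathcal{P}}\left(\mu(c)-\nu(\varphi_n(c))\right)=\sup_{c\in\mathcal{P}}\left(\mu(c)-\max\spec\varphi_n(c)\right)\leq2(r+1)\varepsilon_n\text{.}
\end{equation*}
So every $\mu$ is matched with some $\nu$, and in the same way every $\nu$ is matched with some $\mu$.

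Let $m_n$ be the supremum of $\norm{\alpha^g(a)-\alpha^h(a)}$ over $\Lip(a)\leq1$ and $\delta(g,h)\leq\varepsilon_n$. Then $m_n\to0$, by strong continuity and total boundedness. Let $\mu$ and $\nu$ be matched, let $\Lip^n(a,b)\leq1$, and let $c$ be given by (2), so that $c\in\mathcal{P}$. For $g\in G$ and $h\in H_n$ with $\delta(g,h)\leq\varepsilon_n$, the equivariance of $\varphi_n$ gives:
\begin{align*}
\left|\mu(\alpha^g(a))-\nu(\beta_n^h(b))\right|&\leq m_n+2\varepsilon_n+\left|\mu(\alpha^h(c))-\nu(\varphi_n(\alpha^h(c)))\right|\\
&\leq m_n+(2r+4)\varepsilon_n\text{.}
\end{align*}

We use the inclusion of $H_n$ in $G$, and a nearest point map $\varkappa_n:G\to H_n$. By uniform continuity of the product, they satisfy Inequality (\ref{almost-eq}) on the whole groups, with an error which tends to $0$. The last estimate bounds the reach of the resulting tunnel. With $g=h=e$, it bounds the extent as well, because every state of $\A\oplus\B_n$ is a convex combination of a state of $\A$ and a state of $\B_n$.
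\end{proof}

We can now prove our general criterion.

\begin{theorem}\label{main-thm}
Let $\mathds{A}=(\A,\Lip,G,\delta,\alpha)$ be a Lipschitz C*-dynamical $(C,D)$-system with $G$ compact. The following assertions are equivalent:
\begin{enumerate}
\item $\mathds{A}$ is approximable,
\item the restriction of $\alpha$ to $T$ is matricial,
\item for all $C'>C$ and $D'>D$, the system $\mathds{A}$ is a limit of matrix systems for $\covpropinquity{(C',D')}$.
\end{enumerate}
If $\Lip$ is invariant under $\alpha$, then the L-seminorms in (3) can be chosen invariant.
\end{theorem}

\begin{proof}
By Theorem (\ref{necessary-thm}), we only have to prove that (2) implies (3). Let $\varepsilon\in(0,1)$ and $\kappa=\frac{\varepsilon^2}{4(r+1)^2}$. By total boundedness, there is a window $E$ such that each $a\in\dom{\Lip}$ is within $\kappa\Lip(a)$ of $\sa{E}$. Lemma (\ref{dense-lemma}) gives a $\kappa$-dense subgroup $H$ and an $(E,\kappa)$-model $\varphi$ with values in a matrix algebra $\B$. For $a\in\sa{\A}$ and $b\in\sa{\B}$, we set:
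\begin{gather*}
\mathsf N(a,b)=\min_{c\in\sa{E}}\left(2\norm{a-c}+\norm{b-\varphi(c)}\right)\text{,}\\
\Lip_\oplus(a,b)=\max\left\{\Lip(a),\frac{\mathsf N(a,b)}{\varepsilon}\right\}\text{,}\qquad\Lip_\B(b)=\inf_a\Lip_\oplus(a,b)\text{.}
\end{gather*}
If $\norm{a-c}\leq\kappa\Lip(a)$, then $\Lip_\oplus(a,\varphi(c))=\Lip(a)$. So the quotients of $\Lip_\oplus$ are $\Lip$ and $\Lip_\B$. Condition (2) of Lemma (\ref{tunnel-lemma}) holds by construction. It shows that $\osc(b)$ is bounded on the unit ball of the finite seminorm $\Lip_\B$, which thus vanishes only on scalars. All these seminorms are $H$-invariant if $\Lip$ is. It remains to check the quasi-Leibniz inequalities.

Let $x=(a,b)$ and $x'=(a',b')$, with $l=\Lip_\oplus(x)$ and $l'=\Lip_\oplus(x')$ finite. Let $c$ and $c'$ attain the minima which define $\mathsf N(x)$ and $\mathsf N(x')$. Put $s=\norm{a-c}$ and $t=\norm{b-\varphi(c)}$, and define $s',t'$ similarly. Then $2s+t\leq\varepsilon l$ and $\osc(c)\leq(r+1)l$, and likewise with primes. Let $\star$ be the Jordan or the Lie product, and let $Q=C(\norm{x}l'+\norm{x'}l)+Dll'$. Then $\Lip(a\star a')\leq Q$, so $\norm{a\star a'-c''}\leq\kappa Q$ for some $c''\in\sa{E}$. We have:
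\begin{align*}
\norm{b\star b'-\varphi(c)\star\varphi(c')}&\leq\norm{x}t'+\norm{x'}t+tt'\text{,}\\
\norm{\varphi(c)\star\varphi(c')-\varphi(c\star c')}&\leq\kappa\osc(c)\osc(c')\leq\kappa(r+1)^2ll'\text{,}\\
\norm{\varphi(c\star c')-\varphi(c'')}&\leq2\norm{c\star c'-c''}\leq2\left(\norm{x}s'+\norm{x'}s+ss'+\kappa Q\right)\text{.}
\end{align*}
The second line uses that the multiplicative defect of $\varphi$ is unchanged by adding scalars. Testing $\mathsf N(x\star x')$ at $c''$, and using $2ss'+tt'\leq\varepsilon^2ll'$, we get:
\begin{equation*}
\mathsf N(x\star x')\leq\varepsilon\left(\norm{x}l'+\norm{x'}l\right)+2\varepsilon^2ll'+\varepsilon^2Q\text{.}
\end{equation*}
Therefore $\Lip_\oplus(x\star x')\leq(1+\varepsilon)Q+2\varepsilon ll'$.

By Inequality (\ref{spectrum-eq}) for $\pm c$, we have $\norm{c}\leq\norm{\varphi(c)}+2\kappa(r+1)l$, and so $\norm{x}\leq\norm{b}+2\varepsilon l$. We substitute this bound and its analogue for $x'$ in $Q$, and take the infimum over $a$ and $a'$. It follows that both $\Lip_\oplus$ and $\Lip_\B$ are quasi-Leibniz with the constants:
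\begin{equation*}
\left((1+\varepsilon)C,\ (1+\varepsilon)(D+4C\varepsilon)+2\varepsilon\right)\text{.}
\end{equation*}
These are at most $(C',D')$ for small $\varepsilon$. We let $\varepsilon$ tend to $0$ and apply Lemma (\ref{tunnel-lemma}).
\end{proof}

For classical spaces the criterion is geometric, and a different construction, with commutators, preserves the Leibniz inequality exactly.

\begin{theorem}\label{classical-thm}
Let a compact group $G$, with a left invariant metric $\delta$, act continuously on a compact metric space $(X,d)$ by homeomorphisms with uniformly bounded Lipschitz constants. Let $\Lip$ be the Lipschitz seminorm and let $\mathds{A}=(C(X),\Lip,G,\delta,\alpha)$ be the associated system. The following assertions are equivalent:
\begin{enumerate}
\item $\mathds{A}$ is approximable,
\item $T$ has a fixed point in each connected component of $X$,
\item $\mathds{A}$ is a limit of Leibniz matrix systems for $\covpropinquity{(1,0)}$.
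\end{enumerate}
If $G$ acts by isometries, then the L-seminorms in (3) can be chosen invariant.
\end{theorem}

\begin{proof}
Theorem (\ref{necessary-thm}) and Corollary (\ref{bundle-cor}) show that (1) implies (2), and (3) clearly implies (1). Assume (2). For $n\geq1$, choose a window $E_n$ such that each $f\in\dom{\Lip}$ is within $\frac1n\Lip(f)$ of $\sa{E_n}$. Corollary (\ref{bundle-cor}) and Lemma (\ref{dense-lemma}) give $\frac1n$-dense subgroups $H_n$ and equivariant unital completely positive maps $\varphi_n:C(X)\to\B_n=\End(V_n)$ which restrict to $\left(E_n,\frac1n\right)$-models. As the $\varphi_n$ are contractions, they are asymptotically isometric, and there are positive numbers $\kappa_n\to0$ such that:
\begin{equation}\label{defect-eq}
\forall f,g\in\dom{\Lip}\quad\norm{\varphi_n(fg)-\varphi_n(f)\varphi_n(g)}\leq\kappa_n\Lip(f)\Lip(g)\text{.}
\end{equation}
We may assume $\kappa_n\leq1$. Let $R_n=\kappa_n^{-1/2}$, and define:
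\begin{equation*}
\Omega_n=\left\{\omega\in\B_n:\norm{\omega}\leq R_n\text{ and }\forall f\in\d\!om{\Lip}\ \ \norm{[\varphi_n(f),\omega]}\leq\Lip(f)\right\}\text{,}\qquad\Lip_n(b)=\sup_{\omega\in\Omega_n}\norm{[b,\omega]}\text{.}
\end{equation*}
The seminorm $\Lip_n$ is finite and Leibniz, it satisfies $\Lip_n\circ\varphi_n\leq\Lip$, and it is invariant if $\Lip$ is. The set $\Omega_n$ contains the ball of radius $\frac1{2r}$, so $\osc\leq r\Lip_n$ and $\Lip_n$ is an L-seminorm.

Let $\eta_n$ be the largest distance from an element of the unit ball of $\Lip_n$ to the set $\{\varphi_n(f):\Lip(f)\leq1\}$. We claim that $\eta_n\to0$. Otherwise, along a subsequence, there are $b_n$ with $\Lip_n(b_n)\leq1$ whose distances to these sets are bounded away from $0$. Subtracting scalars, we may assume $\norm{b_n}\leq r$. Fix a free ultrafilter on this subsequence, along which we take all limits in the proof of the claim. The maps $\varphi_n$ embed $C(X)$ in the ultraproduct of the $\B_n$. Let $b$ be the class of $(b_n)_n$.

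If $g\in\dom{\Lip}$, then by Inequality (\ref{defect-eq}), there is $t>0$ such that $tR_n\varphi_n(g)\in\Omega_n$ for all $n$. Hence $\norm{[b_n,\varphi_n(g)]}\leq\frac1{tR_n}\to0$. So $b$ and $C(X)$ generate a commutative C*-algebra $C(Y)$, where $Y$ is a compact metrizable space with a continuous surjection $p:Y\to X$.

Given $y\in Y$, choose $k\in C(Y)$ with $0\leq k\leq1$ which equals $1$ only at $y$. Represent $k$ by positive matrices $k_n$, and let $\xi_n^y$ be a unit eigenvector for the largest eigenvalue of $k_n$. The limit of these vector states takes the value $1$ at $k$, so it restricts to the evaluation at $y$ on $C(Y)$. Using the total boundedness of the unit ball of $\Lip$ modulo scalars, we deduce that:
\begin{equation*}
\lim_n\norm{(b_n-b(y))\xi_n^y}=0\quad\text{and}\quad\lim_n\sup_{\Lip(f)\leq1}\norm{(\varphi_n(f)-f(p(y)))\xi_n^y}=0\text{.}
\end{equation*}
Let $y,z\in Y$ and $t>0$. Let $\omega_n$ be the rank one partial isometry which maps $\xi_n^z$ to $\xi_n^y$, divided by $d(p(y),p(z))+t$. By the second limit, $\omega_n\in\Omega_n$ for almost all $n$. By the first one, and since $\norm{[b_n,\omega_n]}\leq1$, we get $|b(y)-b(z)|\leq d(p(y),p(z))+t$. As $t$ is arbitrary, $b=f\circ p$ for some $f$ with $\Lip(f)\leq1$. Then $\lim_n\norm{b_n-\varphi_n(f)}=0$, a contradiction which proves the claim.

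Now write $\varphi_n=W_n^\ast\pi_n(\cdot)W_n$ by Stinespring's theorem, with $W_n$ an isometry, and let $\mathsf N_n(f,b)=\norm{\pi_n(f)W_n-W_nb}$. This seminorm is Leibniz on $C(X)\oplus\B_n$. Since $\norm{\pi_n(f)W_n-W_n\varphi_n(f)}^2=\norm{\varphi_n(f^2)-\varphi_n(f)^2}$ for real valued $f$, we have:
\begin{equation*}
\norm{\varphi_n(f)-b}\leq\mathsf N_n(f,b)\leq\norm{\varphi_n(f)-b}+\sqrt{\kappa_n}\,\Lip(f)\text{.}
\end{equation*}
Set $\varepsilon_n=\eta_n+\sqrt{\kappa_n}+\frac1n$ and:
\begin{equation*}
\Lip^n(f,b)=\max\left\{\Lip(f),\Lip_n(b),\frac{\mathsf N_n(f,b)}{\varepsilon_n}\right\}\text{.}
\end{equation*}
This seminorm is Leibniz. Its quotient on $C(X)$ is $\Lip$, as we see by taking $b=\varphi_n(f)$, and its quotient on $\B_n$ is $\Lip_n$, by the definition of $\eta_n$. Lemma (\ref{tunnel-lemma}) applies, with $2\varepsilon_n$ in place of $\varepsilon_n$, and proves (3).
\end{proof}

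We record some consequences, starting with Riemannian geometry.

\begin{corollary}
Let $G$ be a closed group of isometries of a closed connected Riemannian manifold $M$. The associated system is a limit of Leibniz matrix systems whenever the Euler characteristic of $M$ is not zero, and whenever $G_0$ is abelian. For $n\geq1$, the round sphere $S^n$ with its full isometry group is approximable if, and only if, $n=1$ or $n$ is even.
\end{corollary}

\begin{proof}
The fixed point set of a torus in $M$ has the same Euler characteristic as $M$ \cite{Kobayashi58}. If $G_0$ is abelian, then $T$ is trivial. For $n\geq2$, the group $\mathrm{SO}(n+1)$ is semisimple, and its maximal torus fixes a unit vector exactly when $n$ is even.
\end{proof}

\begin{corollary}
Let $\mathds{A}$ be a Lipschitz C*-dynamical $(C,D)$-system with $G$ compact, where $\A$ is the algebra of continuous sections of a locally trivial bundle with fiber $\M_m$ over $X$. Then $\mathds{A}$ is approximable if, and only if, $T$ has a fixed point in each connected component of $X$.

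If $G$ is a connected semisimple Lie group and $X=G/K$, this condition means that $K$ has the same rank as $G$, or equivalently that $X$ has nonzero Euler characteristic. In particular, a $(C,D)$-system given by an ergodic action of $\mathrm{SU}(2)$ is approximable if, and only if, the spectrum of its C*-algebra is a point, the $2$-sphere, or the real projective plane.
\end{corollary}

\begin{proof}
The first assertion combines Theorem (\ref{main-thm}) and Corollary (\ref{bundle-cor}). The torus $T$ fixes a point of $G/K$ exactly when a conjugate of $T$ lies in $K$. The equivalence with the condition on the Euler characteristic is the theorem of Hopf and Samelson \cite{Hopf41}. By Wassermann's classification \cite{Wassermann88}, every ergodic action of $\mathrm{SU}(2)$ is induced from an action of a closed subgroup $K$ on a matrix algebra. The closed subgroups of rank one are $\mathrm{SU}(2)$, the maximal tori and their normalizers.
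\end{proof}

Two observations end this paper. The first concerns the role of the approximating groups. For a compact Lie group $G$, Theorem (\ref{torus-thm}) and Corollary (\ref{bundle-cor}) show that the action on $C(X)$ has models which are equivariant under all of $G$ if, and only if, a maximal torus of $G_0$ has a fixed point in each component of $X$. In this case, our constructions apply with $H_n=G$. The rotations of the circle have no such models, and they become approximable only because the covariant propinquity lets us replace the circle by its finite subgroups, as in the fuzzy tori. By Lemma (\ref{subgroup-lemma}), a semisimple group allows no such replacement. This is why the criterion involves the maximal torus of $S$ rather than that of $G_0$.

The second observation concerns our use of tunnels. Matrix approximations are often established for the quantum propinquity \cite{Latremoliere13}, which is defined as the infimum of the total lengths of finite chains of bridges. A bridge between $\A$ and $\B$ is a pair of unital *-monomorphisms $j_\A,j_\B$ into a C*-algebra, with an element $\omega$ of that algebra. Its length is the larger of two numbers. One is the Hausdorff distance between $\{j_\A(a)\omega:\Lip_\A(a)\leq1\}$ and $\{\omega j_\B(b):\Lip_\B(b)\leq1\}$. The other is the larger of the Hausdorff distances from $\StateSpace(\A)$ and $\StateSpace(\B)$ to the restrictions of the states which vanish on $(1-\omega)^\ast(1-\omega)$ and $(1-\omega)(1-\omega)^\ast$.

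Now let $\pi:\D\to\A$ be either epimorphism of a tunnel $\tau$. The maps $d\mapsto(\pi(d),d\otimes1)$ and $a\mapsto(a,1\otimes a)$ into $\A\oplus(\D\otimes_{\min}\A)$, with $\omega=(1,0)$, form a bridge between $\D$ and $\A$. The first number is zero, since $\Lip_\A$ is the quotient of $\Lip_\D$. The second is at most $\chi(\tau)$, since the relevant states restrict to $\StateSpace(\A)$ and to $\StateSpace(\A)\circ\pi$. So the quantum propinquity is at most twice the dual propinquity, which is the infimum of the extents of tunnels. The reverse inequality holds up to a constant \cite{Latremoliere13b,Latremoliere14}. The two metrics are therefore equivalent, and nothing is lost by working with tunnels. In particular, the quantum propinquity is complete on Leibniz {\qcms s}, because the dual propinquity is \cite{Latremoliere13b}.

\end{document}
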